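\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[teo]{Definition}
\newtheorem{es}[teo]{Example}
\newtheorem{oss}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\newcommand{\RP}{\mathbb{R}^{+}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OW}{\mathcal{O}^{\mathrm w}}
\newcommand{\nus}{\nu^{sa}_\chi}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\ov}{\overline}
\newcommand{\dist}{\operatorname{dist}}

\title{\sc Multi-specialization and the Borel--Ritt sequence by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

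\begin{document}
\maketitle

\begin{abstract}
Honda and Prelli showed that multi-specialization turns Whitney holomorphic
functions into multi-asymptotically developable functions and yields a
Borel--Ritt exact sequence. We give a short proof of this theorem in its full
generality, based on convexity and on Ritt's series. We also examine their
formula for the sections of a multi-specialization on a multi-conic open set.
It is false as stated for nested submanifolds, and we prove it under a
hypothesis which is automatic for transversal ones.
\end{abstract}

\tableofcontents

\section*{Introduction}

Every formal power series in one variable is the asymptotic expansion of a
holomorphic function on a sector. H.~Majima \cite{Ma84} extended this theorem of
Borel and Ritt to poly-sectors, where a consistent family of coefficients takes
the place of the series. N.~Honda and L.~Prelli \cite{HP} went on to families
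$\chi=\{Z_1,\dots,Z_\ell\}$ whose members may be transversal or nested, as they
are in the binormal deformation of P.~Schapira and K.~Takeuchi \cite{ST94,Ta96}.
They attached to $\chi$ a functor $\nus$ on subanalytic sheaves, the
multi-specialization.

Their main result concerns the Whitney holomorphic functions on the ambient
manifold $X$, those which are flat on $Z=\bigcup Z_j$, and those on $Z$. Outside
the zero sections, the multi-specializations of these three objects are
concentrated in degree zero and form an exact sequence
\[
0\to\A^{<0}_\chi\to\A_\chi\to\A^{CF}_\chi\to0,
\]
whose terms are the sheaves of flat functions, of multi-asymptotically
developable functions and of consistent families
\cite[Theorem 7.13, Propositions 8.4 and 8.6, (8.7)]{HP}.

The original proof obtains the stalks of $\nus$ from a formula for its sections
on multi-conic open sets. That formula rests on a theory of multi-conic sheaves
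and on a long inductive construction of neighborhoods. The vanishing theorem for
flat functions is then reduced to one variable by direct images of
$\mathcal D$-modules and topological tensor products, and is finally taken from
the theory of the Laplace transform \cite{KS97}.

We prove the same result (Theorem \ref{main}) without these tools. In
logarithmic coordinates, a small box in the multi-normal deformation has convex
fibres over $X$, and this gives the stalks at once. The multi-cones which appear
can be taken convex, and they remain convex when cut by a $Z_j$. We can therefore
impose flatness along one submanifold at a time, each step being a single Ritt
series. The equivalence with the asymptotic estimates comes from one application
of Cauchy's inequalities and one of Taylor's formula.

We also return to the formula for sections, \cite[Theorem 6.3]{HP}, which is
quoted in \cite[Remark 1.12]{HPY}. It cannot be proved in its stated generality:
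Example \ref{counter} refutes it for a line in a plane in $\R^3$. We prove it for
all multi-conic open sets when no member of $\chi$ contains another, and in
general for a class of open sets which includes all those treated in
\cite[Appendix D]{HP} (Theorem \ref{sections}). The inductive construction of
that appendix is replaced by one explicit inequality.

Sections \ref{s1} and \ref{s2} contain the geometry, and Section \ref{s3} the
results on $\nus$. Section \ref{s4} compares multi-asymptotic expansions with
Whitney jets, and Section \ref{s5} proves the main theorem. The formula for
sections, on which the main theorem does not depend, is proved in the Appendix.

All the definitions are those of \cite{HP}, whose numbering we quote from the
arXiv version; none of its results is used. The use of neighborhoods with
contractible fibres goes back to \cite[Theorem 4.2.3]{KS90}, and to \cite{Pr13}
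for subanalytic sheaves. Our series is that of Ritt \cite{Ri16,Wa65}. For
poly-sectors, see \cite{Zu97} for smooth extensions and \cite{Ma84,GS99,HS00}
for Borel--Ritt theorems. As in \cite{HP}, we rely on the theorems of Whitney,
\L ojasiewicz and Dufresnoy, which are stated where they are needed. The more
general families of \cite{HP15} are not considered here.

\section{Multi-normal deformation}\label{s1}

Let $X$ be a real analytic manifold, countable at infinity, and let
$\chi=\{M_1,\dots,M_\ell\}$ be closed submanifolds with
$M=\bigcap M_j\neq\emptyset$. The following conditions are in force throughout.
\begin{itemize}
\item[H1] The $M_j$ are connected and distinct.
\item[H2] For $q\in M_j$ one has $T_qM_j+\bigcap_kT_qM_k=T_qX$, where $M_k$ runs
over the members through $q$ which are not comparable with $M_j$ for inclusion.
\item[H3] No $M_j$ equals the intersection of the members strictly containing it.
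\end{itemize}
An empty intersection means the whole space.

Write $k\prec j$ if $M_j\subsetneq M_k$, and call the minimal indices
\emph{leaves}. By H2, the conormal spaces at $q\in M$ of pairwise incomparable
members are linearly independent. Hence the indices $j\succ k$ form a chain. We
denote its least element by $k^+$, and put $k^+=0$ if it is empty.

Starting from the leaves, choose a block of functions $x_j$ which completes the
$x_k$, $k\prec j$, to a system of independent equations of $M_j$ near $q$. It is
not empty by H3. By the independence just noted, a last block $x_0$ gives
\emph{adapted coordinates} $x=(x_0,\dots,x_\ell)$, in which
\[
M_j=\{x_k=0\text{ for all }k\preceq j\}.
\]
After shrinking the chart and reparametrizing each coordinate, we may assume that
its image is $\R^n$. For complex submanifolds, the same construction gives
holomorphic adapted coordinates near $q$.

The multi-normal deformation $p:\tX\to X$ is the result of performing the normal
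deformations along $M_1,\dots,M_\ell$ in succession. Over an adapted chart it has
coordinates $(\xi,t)\in\R^n\times\R^\ell$, and
\begin{equation}\label{p}
p(\xi,t)=(\xi_0,\lambda_1(t)\xi_1,\dots,\lambda_\ell(t)\xi_\ell),\qquad
\lambda_j(t)=\prod_{k\succeq j}t_k .
\end{equation}
Let $\Omega=\{t_1,\dots,t_\ell>0\}$ and $\tp=p|_\Omega$. On $\Omega$ we have
$t_j=\lambda_j/\lambda_{j^+}$, with $\lambda_0=1$. Let $s:S\to\tX$ be the
inclusion of $S=\{t=0\}$. The map $\tau=p|_S:S\to M$ is a direct sum of vector
bundles with fibre coordinates $\xi_1,\dots,\xi_\ell$. We set
$S^\circ=\{\xi_j\ne0\text{ for all }j\ge1\}\subset S$.

The group $(\RP)^\ell$ acts on $\tX$, preserving $p$, by
$(\xi,t)\mapsto(\xi_0,\lambda_j(c)\xi_j,t_j/c_j)$. We call $\mu_j$ the action of
the $j$-th factor. Invariant sets are called \emph{multi-conic}. In $S$, they are
the sets stable under separate dilations of $\xi_1,\dots,\xi_\ell$.

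The fibre $\tp^{-1}(x)$ will always be identified with $\R^\ell$ through
\begin{equation}\label{fibre}
\xi_0=x_0,\qquad \xi_j=e^{u_j}x_j,\qquad \log t_j=u_{j^+}-u_j\qquad(u_0=0).
\end{equation}

\begin{es}\label{ex} Take $\ell=2$.
\begin{enumerate}
\item (Majima) If $M_j=\{x_j=0\}$, both indices are leaves and
$p=(\xi_0,t_1\xi_1,t_2\xi_2)$.
\item (Takeuchi) If $M_1=\{x_1=x_2=0\}$ and $M_2=\{x_2=0\}$, then $2^+=1$ and
$p=(\xi_0,t_1\xi_1,t_1t_2\xi_2)$.
\end{enumerate}
\end{es}

\section{Multi-cones}\label{s2}

Fix $\xi^*\in S$. Choose adapted coordinates centered at $\tau(\xi^*)$ such that
each $|\xi_j^*|$ is $0$ or $1$. Put $A=\{j:\xi_j^*\neq0\}$ and
$h_j(x)=\langle x_j,\xi_j^*\rangle$. For $0<\epsilon<1$ define
\begin{align*}
B_\epsilon&=\{(\xi,t)\in\Omega:\ |\xi_j-\xi_j^*|<\epsilon\ (j\ge0),\ \
t_j<\epsilon\ (j\ge1)\},\\
C_\epsilon&=\{x:\ |x|<\epsilon,\ \ |x_j-h_j(x)\xi_j^*|<\epsilon h_j(x),\ \
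|x_k|<\epsilon h_j(x)\ \ (j\in A,\ k\prec j)\}.
\end{align*}
The truncated multi-cone $C_\epsilon$ is open, semialgebraic and convex.

\begin{lem}\label{box}
The fibres of $\tp|_{B_\epsilon}$ are convex. Given $\epsilon$, we have
$p(B_\eta)\subset C_\epsilon$ and $C_\eta\subset p(B_\epsilon)$ for small $\eta$.
\end{lem}

\begin{proof}
In the coordinates \eqref{fibre}, the condition on $\xi_j$ confines $u_j$ to an
interval, and the condition on $t_j$ defines a half-space. This proves convexity.

Let $x=p(\xi,t)$ with $(\xi,t)\in B_\eta$. Then $|x|=O(\eta)$, and for $j\in A$
and $k\prec j$ we have
\[
h_j(x)\ge(1-\eta)\lambda_j,\qquad |x_j-h_j(x)\xi_j^*|\le\eta\lambda_j,\qquad
|x_k|\le2\eta\lambda_j .
\]
So $x\in C_\epsilon$ if $\eta$ is small.

Conversely, let $\sigma=\epsilon/2$, $\eta=\sigma^{\ell+1}$ and $x\in C_\eta$.
Lift $x$ to $\Omega$ by setting $\lambda_j=h_j(x)$ for $j\in A$ and
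$\lambda_j=\sigma\lambda_{j^+}$ for the other $j\ge1$. Given $j\ge1$, let $a$ be
the first of $j^+,j^{++},\dots$ to lie in $A\cup\{0\}$. Then
$|x_j|<\eta\lambda_a$ and $\lambda_{j^+}\ge\sigma^{\ell-1}\lambda_a$, so
$|x_j|<\sigma^2\lambda_{j^+}$. For $j\in A$ we get $t_j<\sigma^2$ and
$|\xi_j-\xi_j^*|<\eta$. For $j\notin A$ we get $t_j=\sigma$ and
$|\xi_j|<\sigma$. As $|\xi_0|<\eta$, the lift is in $B_\epsilon$.
\end{proof}

\section{Multi-specialization}\label{s3}

Let $\Bbbk$ be a field and $\rho:X\to X_{sa}$ the morphism to the subanalytic
site. We use these general facts; see \cite{KS01,Pr08}, and
\cite[\S15.4]{KS06} for the passage to complexes.
\begin{itemize}
\item[S1] On $\R$-constructible sheaves, $\rho_*$ is exact, agrees with $R\rho_*$
and commutes with inverse images. A bounded complex on $X_{sa}$ is a filtrant
inductive limit of complexes $\rho_*F_i$, where the $F_i$ are complexes of
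$\R$-constructible sheaves in a fixed range of degrees.
\item[S2] Such limits commute with $R^q\Gamma_\Omega$, and with $H^q(U;\cdot)$
for $U$ relatively compact.
\end{itemize}
For $F\in D^b(\Bbbk_{X_{sa}})$, the multi-specialization is
$\nus F=s^{-1}R\Gamma_\Omega\,p^{-1}F$.

\begin{lem}\label{vietoris}
Let $W\subset\Omega$ be open, subanalytic and relatively compact in $\tX$. If the
non-empty fibres of $\tp|_W$ are contractible, then
$H^q(p(W);F)\simeq H^q(W;p^{-1}F)$.
\end{lem}

\begin{proof}
The set $p(W)$ is open, subanalytic and relatively compact. If $f$ is a
submersion with contractible fibres, then $G\simeq Rf_*f^{-1}G$ for every bounded
complex $G$ of ordinary sheaves \cite[3.3.9, 3.3.10]{KS90}. By S1 this proves the
lemma for $\rho_*F_i$, and by S2 we may pass to the limit.
\end{proof}

\begin{prop}\label{stalk}
For every $\xi^*\in S$ we have
$(\rho^{-1}H^q\nus F)_{\xi^*}\simeq\varinjlim_\epsilon H^q(C_\epsilon;F)$.
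\end{prop}

\begin{proof}
Since $\rho^{-1}$ commutes with $s^{-1}$, the left side is
$\varinjlim_\epsilon H^q(B_\epsilon;p^{-1}F)$. Apply Lemmas \ref{box} and
\ref{vietoris}.
\end{proof}

This is all that Sections \ref{s4} and \ref{s5} need. We now turn to sections.

The multi-normal cone of $Y\subset X$ is $C_\chi(Y)=\ov{\tp^{-1}(Y)}\cap S$. For
an open subanalytic $V\subset S$, let $\T(V)$ be the set of open subanalytic
$U\subset X$ with $C_\chi(X\setminus U)\cap V=\emptyset$. Equivalently,
$\tp^{-1}(U)$ is the trace on $\Omega$ of an open subanalytic neighborhood of
$V$. Pull-back and restriction therefore define
\[
\theta_V:\varinjlim_{U\in\T(V)}H^q(U;F)\longrightarrow H^q(V;\nus F).
\]

\begin{df}
Let $\varpi_j:S\to S$ replace $\xi_j$ by $0$. A multi-conic open subanalytic set
$V\subset S$ is \emph{admissible} if, for each $j$ which is not a leaf, either
$V\cap\{\xi_j=0\}=\emptyset$ or $\varpi_j(V)\subset V$.
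\end{df}

These are the conditions Va and Vb of \cite{HP}, where they are imposed on the
leaves as well. Since $V$ is open and multi-conic, $\varpi_j\xi\in V$ always
implies $\xi\in V$. So the second alternative says that $V$ is invariant under
translations of $\xi_j$.

A sheaf $H$ on $S_{sa}$ is \emph{multi-conic} if, for every $j$, restriction
$H(\mu_j(U,\RP))\to H(U)$ is bijective whenever $U$ is relatively compact, meets
each $\mu_j$-orbit in a connected set, and has subanalytic saturation.

\begin{teo}\label{sections}
Let $F\in D^b(\Bbbk_{X_{sa}})$.
\begin{itemize}
\item[(i)] The cohomology sheaves of $\nus F$ are multi-conic.
\item[(ii)] If $V$ is admissible, $\theta_V$ is an isomorphism in every degree.
In particular, this holds for every multi-conic open subanalytic $V$ if no member
of $\chi$ contains another.
\end{itemize}
\end{teo}

The proof is in the Appendix. In \cite[Theorem 6.3]{HP}, assertion (ii) is made
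without any admissibility hypothesis. In that form it fails.

\begin{es}\label{counter}
In Example \ref{ex}.2 take $X=\R^3$ and $F=\rho_*\Bbbk_Y$, with
\[
Y=\{x_2=x_0x_1,\ x_0\ge0,\ x_1\ge0\},\qquad
V=\{\xi_2>0\}\cap(\{\xi_0>0\}\cup\{\xi_1>0\}).
\]
Identify $Q=Y\cap\{x_2>0\}$ with the quadrant $\{x_0,x_1>0\}$. A point of $Q$ has
the two lifts
\[
(\xi;t)=(x_0,1,1;\,x_1,x_0),\qquad
(\xi;t)=(x_0,\sqrt{x_1},1;\,\sqrt{x_1},x_0\sqrt{x_1}).
\]
As $(x_0,x_1)\to(0,0)$, the first tends to $(0,1,1)\in V$. As
$(x_0,x_1)\to(a,0)$ with $a>0$, the second tends to $(a,0,1)\in V$.

On $\tp^{-1}(Y)$ we have $t_2\xi_2=\xi_0\xi_1$. So $C_\chi(Y)\cap V$ is the
disjoint union of its closed subsets $\{\xi_0=0\}$ and $\{\xi_1=0\}$, and we have
just seen that neither is empty. The sheaf $H^0\nus F$ is supported on
$C_\chi(Y)$, and the section $1$ has non-zero germ at each point of this set.
Cutting it into the two pieces gives $\dim H^0(V;\nus F)\ge2$.

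Now let $U\in\T(V)$. We may shrink it so that $U\subset\{x_2>0\}$. By the two
lifts, $U$ contains all points of $Q$ close enough to any given point of the
half-line $\ov Q\cap M=\{x_0\ge0,\ x_1=0\}$. This half-line is connected, so
these points lie in a single component of $U\cap Y$. The closure of the union of
the other components is subanalytic and misses $M$. Removing it from $U$, we get
an element of $\T(V)$ whose intersection with $Y$ is connected. Hence
$\dim\varinjlim_UH^0(U;F)\le1$, and the two sides of $\theta_V$ are not
isomorphic.
\end{es}

\begin{oss}
The step of \cite{HP} which fails is Corollary 4.10, whose proof identifies an
intersection of images under $\tp$ with the image of the intersection.

Theorem \ref{sections} still computes the cohomology of any multi-conic open
subanalytic $V$. For $J\subset\{1,\dots,\ell\}$, consider the set of $\xi$ such
that $\xi_j\ne0$ for $j\in J$ and $(\prod_{j\notin J}\varpi_j)\xi\in V$. These
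sets cover $V$, and they and their intersections are admissible. So (ii) gives
every term of the first page of the Mayer--Vietoris spectral sequence.
\end{oss}

\section{Multi-asymptotic expansions}\label{s4}

Let $X=\CC^n$, with blocks of coordinates $z=(z_0,\dots,z_\ell)$. Let
$Z_j=\{z_k=0,\ k\preceq j\}$ and $Z=\bigcup Z_j$. For $J\subset\{1,\dots,\ell\}$,
let $\pi_J$ be the coordinate projection onto $Z_J=\bigcap_{j\in J}Z_j$. A
\emph{proper multi-cone} is a set
\[
\Sigma=\{z:\ z_0\in D,\ \ z_j\in G_j,\ |z_j|<R_j\ (j\ge1),\ \
|z_k|<\epsilon|z_j|\ (k\prec j)\},
\]
where $D$ is open and convex and the $G_j$ are open proper convex cones. We write
$\Sigma'\Subset\Sigma$ if $D'\Subset D$, $\ov{G_j'}\setminus\{0\}\subset G_j$,
$R_j'<R_j$ and $\epsilon'<\epsilon$.

The defining conditions show that $\Sigma$ is stable under the contractions
\begin{equation}\label{contr}
z\mapsto\pi_Jz+c\,(z-\pi_Jz),\qquad0<c\le1 .
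\end{equation}
They also show that $\Sigma_J:=\pi_J(\Sigma)$ is the proper multi-cone in $Z_J$
given by the conditions on the surviving blocks. Letting $c\to0$ gives
$\ov{\Sigma_J}=\ov\Sigma\cap Z_J$. As a finite intersection of regular open sets,
$\Sigma_J$ is the interior in $Z_J$ of this closure.

Let $I(J)$ be the set of multi-indices supported on the variables killed by
$\pi_J$. For any multi-index $\gamma=(\gamma_0,\dots,\gamma_\ell)$, let
$\gamma^J\in I(J)$ be its part in these variables, and put
$d_j(\gamma)=\sum_{k\preceq j}|\gamma_k|$. By \eqref{p},
\begin{equation}\label{mono}
z^\gamma\circ p=\xi^\gamma\,t^{d(\gamma)}.
\end{equation}
We lift each $z\in\Sigma$ to $(\xi,t)\in\Omega$ by taking $\lambda_j=|z_j|$ for
$j\ge1$. Then $\xi$ and $t$ are bounded on every $\Sigma'\Subset\Sigma$.

A \emph{total family} consists of holomorphic functions $f_{J,\alpha}$ on
$\Sigma_J$, for $J\neq\emptyset$ and $\alpha\in I(J)$. Given also a holomorphic
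function $f=f_{\emptyset,0}$ on $\Sigma$ and $N=(n_j)\in\N^\ell$, set
\[
T_J^N(z)=\sum_{\substack{\alpha\in I(J)\\ d_j(\alpha)<n_j\ (j\in J)}}
f_{J,\alpha}(\pi_Jz)\frac{z^\alpha}{\alpha!},\qquad
\Delta_N=\sum_{J\subset\{1,\dots,\ell\}}(-1)^{\#J}\,T_J^N .
\]

\begin{df}\label{dev}
The function $f$ is \emph{multi-asymptotically developable} to $(f_{J,\alpha})$
if $\Delta_N=O(t^N)$ on $\Sigma'$, for all $N$ and all $\Sigma'\Subset\Sigma$.
\end{df}

In the notation of \cite{HP}, $\Delta_N=f-\operatorname{App}^{<N}$, as one sees
by expanding the exponential in their definition and using \eqref{mono}. Their
bound $\prod_j\dist(z,Z_j)^{n_j-\sum_{k^+=j}n_k}$ is comparable to $t^N$, because
$\dist(z,Z_j)$ is comparable to $|z_j|$ on $\Sigma$.

\begin{teo}\label{asym}
For a holomorphic function $f$ on $\Sigma$, the following are equivalent.
\begin{enumerate}
\item $f$ is multi-asymptotically developable.
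\item Each derivative of $f$ is bounded on each $\Sigma'\Subset\Sigma$.
\item Each $f|_{\Sigma'}$, $\Sigma'\Subset\Sigma$, extends to a $C^\infty$
function on $X$.
\end{enumerate}
In this case $f_{J,\alpha}$ is the boundary value of $\partial^\alpha f$ on
$\Sigma_J$.
\end{teo}

\begin{proof}
$1\Rightarrow2$. Choose $\Sigma'\Subset\Sigma''\Subset\Sigma$. For a small $c>0$
and every $z\in\Sigma'$, the polydisc about $z$ with radii $c$ in the block $z_0$
and $c|z_j|$ in the block $z_j$ lies in $\Sigma''$. On it, each $t_j$ varies by a
bounded factor. Cauchy's inequalities give
$\partial^\gamma\Delta_N=O(t^{N-d(\gamma)})$ on $\Sigma'$.

Fix $\gamma$ and $J$, and let $n_j=d_j(\gamma)+1$ for $j\in J$ and
$n_j=d_j(\gamma)$ otherwise. A term of $T_{J'}^N$ survives $\partial^\gamma$ only
if $\alpha\ge\gamma^{J'}$. In that case $d_j(\gamma)\le d_j(\alpha)<n_j$ for all
$j\in J'$, which forces $J'\subset J$ and $\alpha=\gamma^{J'}$. Thus, on
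$\Sigma'$,
\begin{equation}\label{key}
\sum_{J'\subset J}(-1)^{\#J'}g_{J'}(\pi_{J'}z)=O\Big(\prod_{j\in J}t_j\Big),
\qquad g_{J'}:=\partial^{\gamma-\gamma^{J'}}f_{J',\gamma^{J'}} .
\end{equation}
For $J=\emptyset$ this says that $\partial^\gamma f$ is bounded.

$2\Rightarrow3$. Join $z,w\in\Sigma'$ by moving $z_0$ and the norms $|z_j|$
affinely, and each $z_j/|z_j|$ at constant speed along a shortest great circle.
The path stays in $\Sigma'$. If $\vartheta_j$ is the angle between $z_j$ and
$w_j$, then $|z_j-w_j|\ge(|z_j|+|w_j|)\sin(\vartheta_j/2)$. Hence the length of
the path is at most $(1+\pi/2)\sum_{j\ge0}|z_j-w_j|$. By Whitney's theorem
\cite{Wh34}, a smooth function with bounded derivatives extends smoothly from any
bounded domain whose inner distance is comparable to the Euclidean one.

$3\Rightarrow1$. Define $f_{J,\alpha}$ as the boundary value of
$\partial^\alpha f$. Let $\tilde f$ extend $f|_{\Sigma'}$. Its Taylor series at
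points of $\ov{\Sigma'}$ contain no conjugate variables, so the $f_{J,\alpha}$
are holomorphic. Put $h=\tilde f\circ p$, and let $P_j$ take the Taylor
polynomial of degree $<n_j$ in $t_j$ at $t_j=0$. The integral form of the
remainder, applied in each variable, gives $\prod_j(1-P_j)h=O(t^N)$ on bounded
sets.

The map $\pi_J\circ p$ does not depend on the $t_j$ with $j\in J$. So the
expansion of $h$ in these variables is obtained by substituting \eqref{mono} in
the expansion of $\tilde f$ along $Z_J$. At the lift of $z\in\Sigma'$ this gives
$\prod_{j\in J}P_jh=T_J^N(z)$. Hence $\prod_j(1-P_j)h=\Delta_N$.

Finally, let $f$ be developable to some family, and let $g$ be the continuous
extension of $\partial^\gamma f$. We show that $g_J=g$ on $\Sigma_J$ by induction
on $\#J$; the case $\gamma\in I(J)$ is the last assertion. Apply \eqref{key}
along \eqref{contr} and let $c\to0$. The right side tends to $0$, since
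$t_j=O(c)$ for a maximal $j\in J$. By induction, the left side tends to
$(-1)^{\#J}(g_J-g)(\pi_Jz)$.
\end{proof}

\begin{df}
A total family is \emph{consistent} if $f_{J,\alpha}$ depends on $J$ only through
$Z_J$, and if each $f_{J,\alpha}$ is developable on $\Sigma_J$ to the family
$(f_{J\cup J',\alpha+\beta})_{J',\beta}$. The expansion is taken along the
$Z_j\cap Z_J$ with $Z_J\not\subset Z_j$, and $J'$ runs over the non-empty sets of
such $j$.
\end{df}

For $K$ compact and $Y$ closed, let $\E(K,Y)$ be the space of $C^\infty$ Whitney
jets on $K$ which vanish on $K\cap Y$. Let $\W(K,Y)$ be the subspace killed by
$\bar\partial$. We omit $Y$ when it is empty. We recall the gluing theorem of
\L ojasiewicz \cite{M66,BM88}: Whitney jets on finitely many compact subanalytic
sets which agree on the intersections define a Whitney jet on the union.

\begin{cor}\label{jets}
Let $\Sigma'\Subset\Sigma$ be bounded and semialgebraic. Restriction of jets
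factors as follows, compatibly with the maps between the three rows:
\[
\begin{array}{ccccc}
\W(\ov\Sigma,Z)&\to&\{\text{functions on $\Sigma$ developable to }0\}&\to&
\W(\ov{\Sigma'},Z),\\
\W(\ov\Sigma)&\to&\{\text{developable functions on }\Sigma\}&\to&
\W(\ov{\Sigma'}),\\
\W(\ov\Sigma\cap Z)&\to&\{\text{consistent families on }\Sigma\}&\to&
\W(\ov{\Sigma'}\cap Z).
\end{array}
\]
Passing from the middle column to jets and back is also restriction.
\end{cor}

\begin{proof}
The first two rows are Theorem \ref{asym}, since $\Sigma'_J$ is dense in
$\ov{\Sigma'}\cap Z_J$. In the third, a jet $a$ gives the family
$\partial^\alpha a|_{\Sigma_J}$, which is consistent by the theorem applied on
$\Sigma_J$.

Conversely, take a consistent family. By the theorem, each
$f_{J,\alpha}|_{\Sigma'_J}$ extends smoothly to $Z_J$. By Borel's lemma with
parameters, $a_J=\sum_\alpha f_{J,\alpha}z^\alpha/\alpha!$ then belongs to
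$\W(\ov{\Sigma'}\cap Z_J)$. Consistency and the last assertion of the theorem
show that $a_J$ restricts to $a_{J\cup J'}$. So the jets $a_{\{j\}}$ agree on the
intersections, and they glue. Both constructions preserve all the coefficients.
\end{proof}

\section{Multi-specialization and asymptotic expansions}\label{s5}

We keep the notation of Section \ref{s4}. Let $H^q(K,Y)$ be the cohomology of the
Dolbeault complex with coefficients in $\E(K,Y)$, so that $H^0(K,Y)=\W(K,Y)$. For
subanalytic $K$, $Y$ and $Y'$, gluing and Whitney's extension theorem give an
exact sequence
\begin{equation}\label{exact}
0\to\E(K,Y\cup Y')\to\E(K,Y)\to\E(K\cap Y',Y)\to0 .
\end{equation}
Dufresnoy's theorem \cite{Du79} says that $H^q(K,\emptyset)=0$ for $q>0$ if $K$
is compact and convex.

Number the leaves $1,\dots,m$ and put $Y_r=Z_1\cup\dots\cup Z_r$. Then
$Z_r=\{z_r=0\}$ for $r\le m$, and $Y_m=Z$. Write $\pi_r$ for $\pi_{\{r\}}$.

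\begin{prop}\label{ritt}
Let $K$ be compact, convex and subanalytic. Assume that for each $r\le m$ we have
$\pi_r(K)\subset K$, and $|z_r|\le\operatorname{Re}L_r(z_r)$ on $K$ for some
complex linear form $L_r$. Then:
\begin{itemize}
\item[(a)] $\W(K,Y_{r-1})\to\W(K\cap Z_r,Y_{r-1})$ is surjective for
$1\le r\le m$;
\item[(b)] $H^q(K,Y_r)=0$ for $q>0$ and $0\le r\le m$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $a\in\W(K\cap Z_r,Y_{r-1})$. For a multi-index $\alpha$ in the variables
$z_r$, put $a_\alpha=(\partial^\alpha a)\circ\pi_r$. This lies in
$\W(K,Y_{r-1})$, because $\pi_r$ is holomorphic and preserves $K$ and $Y_{r-1}$.
Consider
\[
f=\sum_\alpha a_\alpha\,\frac{z_r^\alpha}{\alpha!}
\big(1-e^{-b_\alpha/L_r(z_r)}\big),\qquad b_\alpha>0 .
\]
On $K$, the variable $w=L_r(z_r)$ satisfies $|w|\ge|z_r|$ and stays in a sector
$|w|\le c\operatorname{Re}w$. On this sector $e^{-b/w}$ is a holomorphic Whitney
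jet which vanishes at $0$. So each term of the series is in $\W(K,Y_{r-1})$.

For $\operatorname{Re}w>0$ we have $|1-e^{-b/w}|\le b/|w|$. By Cauchy's
inequalities, the $k$-th derivative of $1-e^{-b/w}$ is $O(b|w|^{-k-1})$ on the
sector, uniformly in $b$. Hence the derivatives of order $<|\alpha|$ of the term
of index $\alpha$ are $O(b_\alpha)$ on $K$. Choose $b_\alpha$ so that they are at
most $2^{-|\alpha|}$.

Since $K$ is convex, Taylor's formula on segments bounds the Whitney seminorms by
suprema of derivatives on $K$. So the series converges in $\W(K,Y_{r-1})$. The
exponentials have zero jet on $K\cap Z_r$, so the jet of $f$ there is
$\sum a_\alpha z_r^\alpha/\alpha!=a$.

(b) We use induction on $r$, for all $K$ at once. The case $r=0$ is Dufresnoy's
theorem. The set $K\cap Z_r$ satisfies the same hypotheses as $K$. Take
\eqref{exact} with $Y=Y_{r-1}$ and $Y'=Z_r$. By induction, its last two terms
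have no cohomology in positive degree, and by (a) the map between them is
surjective on $H^0$. The long exact sequence gives the result.
\end{proof}

Let $\OW_{X|X\setminus Z}$, $\OW_X$ and $\OW_{X|Z}$ be the Dolbeault complexes of
the subanalytic sheaves of Whitney functions flat on $Z$, on $X$ and on $Z$
respectively. They form a distinguished triangle. We need only their basic
property \cite{KS96,KS01,Pr13}: if $U$ is open, bounded, convex and subanalytic
with closure $K$, then $R\Gamma(U;\cdot)$ sends them to the Dolbeault complexes
of $\E(K,Z)$, $\E(K)$ and $\E(K\cap Z)$.

To $D\times G_1\times\dots\times G_\ell\subset S^\circ$ attach the inductive
limits, as $R_j$ and $\epsilon$ tend to $0$, of the three spaces in the middle
column of Corollary \ref{jets}. The associated multi-conic sheaves on $S^\circ$
are $\A_\chi^{<0}$, $\A_\chi$ and $\A_\chi^{CF}$. Their stalks at $\xi^*$ are the
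limits over all $\Sigma$ with $\xi_0^*\in D$ and $\xi_j^*\in G_j$.

\begin{teo}\label{main}
Let $X$ be a complex manifold and $\chi=\{Z_1,\dots,Z_\ell\}$ a family of complex
submanifolds satisfying H1, H2 and H3. On $S^\circ$ the three complexes below are
concentrated in degree zero, and the sequence
\[
0\to\rho^{-1}\nus\OW_{X|X\setminus Z}\to\rho^{-1}\nus\OW_X\to
\rho^{-1}\nus\OW_{X|Z}\to0
\]
is exact. The middle complex is concentrated in degree zero on all of $S$. In
adapted coordinates, the sequence is naturally isomorphic to
\[
0\to\A_\chi^{<0}\to\A_\chi\to\A_\chi^{CF}\to0 .
\]
\end{teo}

\begin{proof}
Fix $\xi^*\in S$, work in holomorphic adapted coordinates, and put
$K=\ov{C_\epsilon}$. By Proposition \ref{stalk}, the stalks at $\xi^*$ of the
$q$-th cohomology sheaves are the limits, as $\epsilon\to0$, of
\[
H^q(K,Z),\qquad H^q(K,\emptyset),\qquad H^q(K\cap Z,\emptyset).
\]
The middle group vanishes for $q>0$ by Dufresnoy's theorem.

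Now let $\xi^*\in S^\circ$. The set $K$ is defined by the inequalities of
$C_\epsilon$ in their weak form. For a leaf $r$, these remain true when $z_r$ is
replaced by $0$. They also give $|z_r|\le2h_r(z)$, and $h_r$ is the real part of
a complex linear form. So Proposition \ref{ritt} applies, and $H^q(K,Z)=0$ for
$q>0$. By \eqref{exact} with $Y=\emptyset$ and $Y'=Z$, the third group also
vanishes for $q>0$, and
\[
0\to\W(K,Z)\to\W(K)\to\W(K\cap Z)\to0
\]
is exact. Passing to the limit proves the assertions about the first sequence.

Every proper multi-cone with $\xi_0^*\in D$ and $\xi_j^*\in G_j$ contains some
$C_\epsilon$. Conversely, every $C_\epsilon$ contains a semialgebraic one, since
$|z_j|/2\le h_j(z)\le|z_j|$ on a narrow $G_j$. So Corollary \ref{jets} identifies
the limit of the last sequence with the sequence of stalks of $\A_\chi^{<0}$,
$\A_\chi$ and $\A_\chi^{CF}$. By Lemma \ref{box}, a section on $C_\epsilon$
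induces a section of the multi-specialization on a neighborhood of $\xi^*$. Hence
these identifications come from morphisms of sheaves, which are therefore
isomorphisms.
\end{proof}

\begin{oss}
The exactness of the Borel--Ritt sequence itself does not need Dufresnoy's
theorem. Given a jet on $K\cap Z$, apply Proposition \ref{ritt}(a) for
$r=1,\dots,m$ in turn, each time to the remaining error.
\end{oss}

\appendix
\section{Proof of Theorem \ref{sections}}

Besides S1 and S2, we use a third general fact \cite{KS01,Pr08}.
\begin{itemize}
\item[S3] A presheaf on the relatively compact open subanalytic sets is a sheaf
if it vanishes on $\emptyset$ and satisfies the gluing axiom for two open sets.
If its restriction maps are also surjective, it is acyclic on each of these sets.
Injective sheaves have surjective restriction maps.
\end{itemize}

\begin{lem}\label{sep}
Let $D_1,D_2$ be open subanalytic subsets of a closed submanifold of a real
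analytic manifold. The ambient manifold has disjoint open subanalytic subsets
$O_1\supset D_1\setminus D_2$ and $O_2\supset D_2\setminus D_1$.
\end{lem}

\begin{proof}
Embed the ambient manifold as a closed submanifold of a Euclidean space. Each of
the two differences is disjoint from the closure of the other. Take for $O_i$ the
set of points strictly closer to the $i$-th difference than to the other one.
\end{proof}

The next lemma is a form of tautness; compare \cite{De85}.

\begin{lem}\label{taut}
If $V\subset S$ is open, subanalytic and relatively compact, then
$H^q(V;\nus F)\simeq\varinjlim_WH^q(W\cap\Omega;p^{-1}F)$, where $W$ runs over
the open subanalytic neighborhoods of $V$ in $\tX$.
\end{lem}

\begin{proof}
For a sheaf $G$ on $\tX_{sa}$, the sheaf $s^{-1}G$ is associated with
$V\mapsto\varinjlim_{W\supset V}G(W)$. By Lemma \ref{sep}, any neighborhood $W$
of $V_1\cap V_2$ is the intersection of the neighborhoods $W\cup O_i$ of the
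$V_i$. So this presheaf is already a sheaf by S3, and it is acyclic if $G$ is
injective. Apply this to an injective resolution of $R\Gamma_\Omega p^{-1}F$.
\end{proof}

\begin{prop}\label{nbhd}
Let $V$ be admissible, with $\tau(V)$ relatively compact in an adapted chart. Put
$V_R=V\cap\{|\xi_j|<R,\ j\ge1\}$. For each $R>0$ there is a decreasing sequence
of sets $W_N\subset\Omega$, relatively compact in $\tX$, such that:
\begin{itemize}
\item[(a)] $W_N$ is the trace on $\Omega$ of an open subanalytic neighborhood of
$V_R$;
\item[(b)] every open subanalytic neighborhood of $V_{R+1}$ contains some $W_N$;
\item[(c)] the non-empty fibres of $\tp|_{W_N}$ are contractible.
\end{itemize}
\end{prop}

\begin{proof}
Let $J$ be the set of non-leaves $j$ such that $V$ misses $\{\xi_j=0\}$. Let
$\hat\xi$ be $\xi$ with the blocks $\xi_j$, $j\in J$, normalized to length $1$.
Put
\[
\delta(\xi)=c\,\min\{1,\dist(\hat\xi,\R^n\setminus V)\}\prod_{j\in J}|\xi_j| ,
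\]
with $\delta=0$ where the product vanishes. Choose $c>0$ so that $\delta\le1/2$
on $\ov{V_R}$. The function $\delta$ is continuous and subanalytic, and
$V=\{\delta>0\}$. It is homogeneous of degree $1$ in $\xi_j$ for $j\in J$. By
admissibility, it does not depend on the other non-leaf blocks. It does not
decrease when a leaf block is multiplied by a factor $\ge1$, because this map
preserves $\R^n\setminus V$ and does not shrink distances. Define
\[
W_N=\{(\xi,t):\ \xi\in V_R,\ \ 0<t_j<\delta(\xi)^N\ \ (1\le j\le\ell)\}.
\]

(a) Replace the conditions on $t_j$ by $|t_j|<\delta(\xi)^N$.

(b) Let $W$ be such a neighborhood, and let $g(\xi)$ be the minimum of $1$ and
the distance from $(\xi,0)$ to the complement of $W$. On the compact set
$\ov{V_R}$, the function $g$ is continuous and subanalytic, and it vanishes only
where $\delta$ does. The \L ojasiewicz inequality \cite[\S6]{BM88} gives
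$g\ge c'\delta^{N_0}$ there, for some $c'>0$ and $N_0$. As $\delta\le1/2$, we get
$g\ge\sqrt\ell\,\delta^N$ for large $N$, and then $W_N\subset W$.

(c) In the coordinates \eqref{fibre}, a non-empty fibre is the open set
\[
\Phi=\{u\in\R^\ell:\ e^{u_j}|x_j|<R,\ \
u_{j^+}-u_j<N\log\delta(\xi(u))\ \ (1\le j\le\ell)\}.
\]
The function $\log\delta(\xi(u))$ is affine in the non-leaf coordinates. So the
slices of $\Phi$ on which the leaf coordinates are fixed are convex. This
function is non-decreasing in each leaf coordinate, and no $j^+$ is a leaf. So
increasing a leaf coordinate preserves the second set of inequalities.

Given a compact subset of $\Phi$, raise each leaf coordinate linearly to its
maximum on that subset. This deforms the subset, inside $\Phi$, into one convex
slice. Hence every map from a sphere to $\Phi$ is null-homotopic, and $\Phi$ is
contractible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}(ii)]
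\emph{Step 1.} Suppose that $V$ is as in Proposition \ref{nbhd}. Put
$L=\varinjlim_{U\in\T(V)}H^q(U;F)$ and $E_R=H^q(V_R;\nus F)$. The set
$C_\chi(X\setminus p(W_N))$ is multi-conic and misses $V_R$ by (a), so it misses
$V$. Thus $p(W_N)\in\T(V)$, and by (b) these sets are cofinal. By (c) and Lemma
\ref{vietoris}, $L\simeq\varinjlim_NH^q(W_N;p^{-1}F)$.

Lemma \ref{taut}, with (a) and (b), now gives maps
\[
L\to E_{R+1}\to L\to E_R .
\]
The first two compose to the identity, and the last two to the restriction. So
each $E_{R+1}$ is the direct sum of $L$ and a subspace killed by restriction.
Hence $\varprojlim E_R=L$ and $\varprojlim^1E_R=0$, in every degree. The $V_R$
cover $V$ in $S_{sa}$, and the Milnor exact sequence gives
$H^q(V;\nus F)\simeq L$.

\emph{Step 2.} Let $V$ be any admissible set. For $D\subset M$ open and
subanalytic, $V|_D=V\cap\tau^{-1}(D)$ is admissible. Call $D$ \emph{good} if
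$\theta_{V|_D}$ is an isomorphism in all degrees. We must show that $M$ is good.

If $D_1$, $D_2$ and $D_1\cap D_2$ are good, so is $D_1\cup D_2$. Indeed, let
$U_i$ run over $\T(V|_{D_i})$. The sets $U_1\cup U_2$ are cofinal in
$\T(V|_{D_1\cup D_2})$. The sets $U_1\cap U_2$ are cofinal in
$\T(V|_{D_1\cap D_2})$, since an element $U$ of the latter is the intersection of
the sets $U\cup O_i\in\T(V|_{D_i})$ given by Lemma \ref{sep}. The maps $\theta$
are induced by maps of complexes which commute with restrictions, so the
Mayer--Vietoris sequences and the five lemma apply. By Step 1 and induction on
the number of charts, every relatively compact $D$ is good.

Next, let $(O_i)$ be a locally finite family of disjoint, relatively compact,
open subanalytic subsets of $X$. Then $D=M\cap\bigcup O_i$ is good. Indeed, the
unions of sets $U_i\in\T(V|_{M\cap O_i})$ with $U_i\subset O_i$ are cofinal in
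$\T(V|_D)$. The $U_i$ vary independently, so $\theta_{V|_D}$ is the product of
the maps for the $M\cap O_i$.

Finally, embed $X$ as a closed submanifold of a Euclidean space, and consider the
shells $i-1<|x|<i+1$, $i\ge0$. The union of the even shells, the union of the odd
shells, and their intersection are all of the type just treated. So $M$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}(i)]
By S1 and S2, $H^q\nus F=\varinjlim_i\rho_*H_i$, where $H_i$ is the ordinary
sheaf $H^q(s^{-1}R\Gamma_\Omega p^{-1}F_i)$. The action and the projection
$\tX\times(\RP)^\ell\to\tX$ are submersions, so their inverse images commute with
$R\Gamma_\Omega$. They have the same composite with $p$. Hence $H_i$ is constant
along orbits.

Let $U$ be as in the definition of a multi-conic sheaf, and put
$U^+=\mu_j(U,\RP)$. Exhaust $S$ by relatively compact open subanalytic sets
$O_R\supset U$, and put $U_R=U^+\cap\mu_j(O_R,(0,1])$. Since $\mu_j$ extends
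analytically to $S\times\R$, the $U_R$ are subanalytic and relatively compact.
They cover $U^+$ in $S_{sa}$.

Both $U$ and $U_R$ meet each $\mu_j$-orbit of $U^+$ in a non-empty connected set.
A sheaf which is constant along orbits has the same sections on such an open set
as on $U^+$ \cite[Corollary 3.7.3]{KS90}. So $H_i(U_R)\simeq H_i(U)$. Take the
inductive limit in $i$, using S2, and then the projective limit in $R$.
\end{proof}

\end{document}
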